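# Correlations between detectors reduce the noise-disturbance principle to joint measurability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lorenzo showed that, with correlated probes, a position measurement need not increase the variance of a later momentum measurement. We prove that correlations can remove disturbance altogether. On an infinite-dimensional system, jointly measurable observables, including position and momentum at the Arthurs–Kelly limit, can be measured by separate detectors whose full statistics do not depend on which of the others act, or in what order. The detectors share only a random key with $L$ values, and they reproduce the target observables within $4/L$ on every input state. This rate is optimal in general for separable probes of dimension $L$. For two detectors in a fixed order, entanglement improves it to $1/L^2$ and no further. For linearly coupled probes we find the exact minimal noise compatible with zero disturbance in every order.

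*Introduction.*—How much of the disturbance caused by a measurement is imposed by quantum mechanics, and how much comes from preparing the detectors independently? Is there a part that no correlation can cancel? How strong must the correlations be, and must they be quantum?

We allow any number of detectors, with arbitrary couplings and arbitrary initial correlations, and find the following.

1) In infinite dimension, joint measurability is the only obstacle. Classical correlations make the disturbance exactly zero, in every order and on every input state, at the cost of an arbitrarily small error in the measured observables.

2) A tradeoff survives between that error and the amount of correlation. We determine its scaling, and entanglement gives a quadratic gain.

3) For linearly coupled probes, entanglement lowers the noise at zero disturbance exactly when there are three or more detectors.

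Heisenberg [1] argued that a position measurement with noise $\epsilon_X$ disturbs the momentum by about $\hbar/\epsilon_X$. The corresponding limit on joint measurements was established by Arthurs and Kelly [2] in a linear model, and by Busch, Lahti and Werner [3] in general. Disturbance referred to an ideal momentum observable obeys the relations of Refs. [3,4].

Di Lorenzo [5] instead compared the output of an actual second detector with and without the first. He found that, for linear probes with suitably tuned correlations, its variance need not grow, and he asked whether classical correlations suffice. Bullock and Busch [6] showed that separable probes can also lower the variance. They objected, however, that a lowered variance is still an influence, and that the effect comes from calibrating against a poor reference measurement.

Another line of work asks that the whole output distribution be unchanged. For uncorrelated detectors this is strictly stronger than joint measurability [7], and longer sequences impose further conditions [8]. Jointly measurable observables can always be measured in sequence if the second detector is adapted to the first [7,9], but that detector generally measures something else when used alone.

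The closest work to ours is by Cobucci, Bernal, Uola and Tavakoli [10], who build on projective simulability [11]. They showed that random mixtures of commuting measurements are nondisturbing when the devices share the random variable. They also showed that, in finite dimension, joint measurability is not sufficient for this task. We prove that in infinite dimension the gap can be made arbitrarily small.

*Definitions.*—The system has a separable, infinite-dimensional Hilbert space $\mathcal H$. For a particle we put $K=P/\hbar$, so that $[X,K]=i$.

A *detector* is a quantum instrument acting on the system and on its own probe. Private ancillas count as part of the instrument. The probes start in a joint state uncorrelated with the system. A *schedule* is an ordered list of distinct detectors. The instruments and the probe state do not depend on the schedule, and only the system passes between detectors. Each schedule defines a positive operator-valued measure (POVM) on $\mathcal H$.

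The Arthurs–Kelly POVM is
$$G_{\rm AK}(dz)=|z\rangle\langle z|\,d^2z/\pi,\qquad z=(x+ik)/\sqrt2,$$
where $|z\rangle$ is a coherent state. Its marginals are position and momentum with Gaussian noise of variance $1/2$, so it attains the joint-measurement limit $\epsilon_X\epsilon_K=1/2$.

We quantify the correlation of two probes by
$$\Lambda=\inf\{\lambda:\ \rho_{12}\le\lambda\,\sigma\otimes\rho_2\ \text{for some state }\sigma\}\ge1. \tag{1}$$
Its logarithm is the max-information [12].

| Symbol | Meaning |
|---|---|
| $G$, $G'$ | Target joint POVM, and the one realized |
| $\epsilon$, $\eta$ | Noise and disturbance defined from variances |
| $D$ | Distance between POVMs |
| $L$ | Number of key values, or dimension of a probe |
| $\Lambda$ | Amount of correlation between two probes |

*Operational noise and disturbance.*—In Ref. [5], $\epsilon_X^2=\Delta_X^2-\sigma_X^2$ is the output variance minus the intrinsic variance. The disturbance $\eta_{K|X}^2=\Delta_{K|X}^2-\Delta_K^2$ is the change in the variance of the momentum output when the position detector is switched on. We use stricter notions, except where variances are named.

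Detectors are *mutually nondisturbing* if there is one joint POVM $G'$ such that every schedule yields the corresponding marginal of $G'$. No statistic of any group of detectors then reveals which others acted, or when. In particular $\eta=0$ in both orders.

Noise is measured by the distance $D(A,B)$, which is half the diamond norm. It is the largest difference between the probabilities that the POVMs $A$ and $B$ pass a yes/no test. The input may be entangled with a spectator, and the test may use both the outcome and the spectator. The definition gives
$$\|A(E)-B(E)\|\le D(A,B),\qquad \Big\|\int f\,d(A-B)\Big\|\le2D(A,B) \tag{2}$$
for every event $E$ and every function with $|f|\le1$. Also,
$$A\ge(1-\gamma)B\quad\Longrightarrow\quad D(A,B)\le\gamma, \tag{3}$$
because $A$ is then a mixture of $B$ and another POVM, the latter with weight $\gamma$.

*Proof.*—The observables of mutually nondisturbing detectors are marginals of $G'$, so they are jointly measurable. Our main result is a converse.

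**Result 1.** *Let $G$ be a POVM on $\Omega_1\times\dots\times\Omega_N$. Each $\Omega_j$ is a countable set or a Euclidean space, with counting or Lebesgue measure $\mu_j$. Assume that $G$ vanishes on the null sets of $\mu_1\times\dots\times\mu_N$, which is automatic for discrete outcomes.*

*For every even $L\ge4$ there are $N$ mutually nondisturbing detectors, whose probes hold only copies of one uniformly random key with $L$ values, such that*
$$G'\ge(1-2/L)^2\,G,\qquad D(G',G)<4/L. \tag{4}$$
*For each value of the key, the detectors measure commuting sharp observables.*

The minimal Naimark dilation of $G$ acts on a separable space and has the same null sets as $G$. By the spectral multiplicity theorem we can therefore write
$$G=V^\dagger\Pi V,\qquad V:\mathcal H\to\mathcal K=\mathcal K_1\otimes\dots\otimes\mathcal K_N. \tag{5}$$
Here $V$ is an isometry, $\mathcal K_j=L^2(\mu_j)\otimes\ell^2$, and $\Pi=\Pi_1\otimes\dots\otimes\Pi_N$, where $\Pi_j(E)$ multiplies by the indicator function of $E$.

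If $V$ were unitary, the detectors would measure different subsystems. We replace $V$ by a random unitary whose mean is almost $V$. This is an explicit version, for an isometry, of the Kadison–Pedersen theorem that an operator of norm less than $1-2/L$ is a mean of $L$ unitaries [13].

Put $m=L/2$, and choose mutually orthogonal projections $P_0,\dots,P_{m-1}$ of infinite rank that sum to $1$. The orthogonal complement of $V(1-P_l)\mathcal H$ in $\mathcal K$ contains $VP_l\mathcal H$, so it is separable and infinite-dimensional. Let $T_l$ be a unitary from $P_l\mathcal H$ onto this complement. For each of the $L$ keys $s=(l,\pm)$,
$$U_s=V(1-P_l)\pm T_lP_l \tag{6}$$
is a unitary from $\mathcal H$ onto $\mathcal K$. The mean of these unitaries is
$$\bar U=\frac1L\sum_sU_s=\Big(1-\frac2L\Big)V. \tag{7}$$

Detector $j$ reads its copy of $s$ and identifies $\mathcal H$ with $\mathcal K$ through $U_s$. It measures $\Pi_j$ with an instrument that acts only on $\mathcal K_j$, for example by resetting that factor to a fixed state afterwards.

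All detectors use the same identification, and they act on different tensor factors. For a given key, every schedule therefore yields the corresponding marginal of the sharp POVM $U_s^\dagger\Pi U_s$. Averaging over the key, the detectors are mutually nondisturbing, with
$$G'=\frac1L\sum_sU_s^\dagger\Pi U_s=\bar U^\dagger\Pi\bar U+\frac1L\sum_s(U_s-\bar U)^\dagger\Pi(U_s-\bar U). \tag{8}$$
The first term on the right is $(1-2/L)^2G$ and the second is positive. Together with Eq. (3), this proves Eq. (4). ∎

The bound is independent of the number of detectors, the number of outcomes and the energy of the input.

*Position and momentum without disturbance.*—Take $G=G_{\rm AK}$. Result 1 gives $L$ pairs of commuting self-adjoint operators $X_s,K_s$. Their joint distribution, averaged over $s$, is within $4/L$ of the Arthurs–Kelly distribution in every state. Commuting substitutes for position and momentum go back to von Neumann [14]. Choosing them at random brings them uniformly close to the optimal joint measurement.

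They can also be measured with ordinary pointers. The couplings $e^{i\lambda\Phi X_s}$ and $e^{i\lambda'\Phi'K_s}$ commute, so the disturbance vanishes for sequential or simultaneous interactions of any strength. Independent pointers add independent noise, which can be made arbitrarily small.

This addresses both objections of Ref. [6]. The first detector has no influence on the statistics of the second, and the second, used alone, is essentially as precise as joint measurability with the first allows.

The correlations are needed. Consider any uncorrelated position and momentum detectors. Suppose that the first, the second alone, and the second after the first are all within distance $\delta$ of the corresponding Arthurs–Kelly marginals. Section S3 of the Supplemental Material proves
$$\delta>1/60. \tag{9}$$
Eight shared random bits ($L=256$) already violate this bound.

In terms of variances, Sec. S4 gives explicit operators $X_s,K_s$ for which
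$$\eta_{K|X}=\eta_{X|K}=0,\qquad \big|\epsilon_X^2-\tfrac12\big|,\ \big|\epsilon_K^2-\tfrac12\big|\le\frac{80(\bar n+2)}{L}, \tag{10}$$
where $\bar n$ is the mean oscillator number of the input.

*Exact realization.*—Suppose that $G$ has finitely many outcomes and that all its effects are at least $c>0$. Apply Result 1 with $4/L\le c/2$, and call the resulting POVM $G'_1$. By Eq. (2), $G^{(1)}=2G-G'_1$ is a POVM with effects at least $c/2$, and $G=\frac12G'_1+\frac12G^{(1)}$.

Iterating gives the norm-convergent series $G=\sum_{r\ge1}2^{-r}G'_r$. Including $r$ in the key then realizes $G$ exactly. Hence any finite family of jointly measurable, finite-outcome observables is exactly realizable without disturbance after an arbitrarily small admixture of uniformly random outcomes.

*A noise-disturbance-correlation relation.*—We now show that no general construction converges faster. Let two detectors in a fixed order each attempt an Arthurs–Kelly measurement. Call $A$ the POVM of the first, $B$ that of the second alone, and $B_{|A}$ that of the second after the first. Put
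$$\delta=\max\{D(A,G_{\rm AK}),\,D(B,G_{\rm AK}),\,D(B_{|A},G_{\rm AK})\}.$$
This is small only if the noise and the disturbance are both small.

**Result 2.** *For arbitrary detectors and any probe state with finite $\Lambda$,*
$$\Lambda\,\delta\ge5-2\sqrt6>1/10. \tag{11}$$
*For probes of even dimension $L\ge4$, the infima of $\delta$ over detectors with separable and with arbitrary probe states satisfy*
$$\frac1{10L}<\delta_{\rm sep}<\frac4L,\qquad \frac1{10L^2}<\delta_{\rm ent}<\frac2{L^2}. \tag{12}$$
*The upper bounds are achieved with $B_{|A}=B$.*

Let $z,z'$ be the two outcomes, and put $Y=1-e^{-|z-z'|^2}$. We bound the expectation $\mathbb E\,Y$ from above and from below.

For the upper bound, prepare the system and a spectator in the state $\sqrt{1-q}\sum_nq^{n/2}|n,n\rangle$, with $0<q<1$. An outcome $z$ of $G_{\rm AK}$ leaves the spectator in the coherent state $|\sqrt q\,\bar z\rangle$. Call its projector $Q_z$.

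The test $Q_z$ is passed with certainty under $G_{\rm AK}$. In the actual experiment, each of the tests $Q_z$ and $Q_{z'}$ is therefore passed with probability at least $1-\delta$. On the other hand,
$$\|Q_z+Q_{z'}\|=1+(1-Y)^{q/2}\le2-qY/2.$$
Taking the expectation in the conditional state of the spectator, and averaging over $z,z'$, gives
$$\mathbb E\,Y\le4\delta/q. \tag{13}$$

For the lower bound, note that the effect of $G_{\rm AK}$ on a disc of squared radius $t$ has eigenvalues $\int_0^te^{-u}u^n\,du/n!$. The largest is $1-e^{-t}$. For fixed $z$, the event $Y\le y$ is a disc with $1-e^{-t}=y$. By Eq. (2), its effect under $B$ has norm at most $y+\delta$.

Suppose first that the probes were in a product state $\sigma\otimes\rho_2$. Given $z$, the outcome $z'$ would be distributed according to $B$ in some state of the system, so $\Pr(Y\le y)\le y+\delta$. Probabilities are positive linear functionals of the probe state. Hence Eq. (1) gives $\Pr(Y\le y)\le\Lambda(y+\delta)$ for the actual probes.

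If $\Lambda\delta\ge1$ there is nothing to prove. Otherwise,
$$\mathbb E\,Y\ge\int_0^1\max\{0,\,1-\Lambda\delta-\Lambda y\}\,dy=\frac{(1-\Lambda\delta)^2}{2\Lambda}. \tag{14}$$
Combining Eqs. (13) and (14) and letting $q\to1$ gives $(1-\Lambda\delta)^2\le8\Lambda\delta$, which implies Eq. (11).

Section S2 completes the proof. It shows that $\Lambda\le L$ for separable probes and $\Lambda\le L^2$ in general, and it constructs detectors that meet the upper bounds. ∎

For $L\ge20$, the entangled scheme outperforms every separable scheme of the same dimension.

*Linear probes.*—Finally we keep the couplings of Ref. [5], with $n_X\ge1$ position detectors and $n_K\ge1$ momentum detectors. Position detector $r$ applies $e^{i\Phi_rX}$ and reads $J_r$. Momentum detector $j$ applies $e^{i\Phi'_jK}$ and reads $J'_j$. Here $[\Phi_r,J_r]=[\Phi'_j,J'_j]=i$, the readout is ideal, and all variances are finite. Let $\epsilon_X^2$ and $\epsilon_K^2$ be the noise variances averaged over the detectors of each kind.

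**Result 3.** *Among probe states for which no output variance depends on the schedule,*
$$\min\ \epsilon_X\epsilon_K=\frac12+\frac{\sqrt{n_X}+\sqrt{n_K}}4. \tag{15}$$
*Among the fully separable states with this property,*
$$\min\ \epsilon_X\epsilon_K=\frac{\sqrt{n_X}+\sqrt{n_K}}2. \tag{16}$$
*Both minima are attained by states for which the whole distribution of each output is independent of the schedule.*

A position coupling shifts $J_r$ by $X$ and $K$ by $\Phi_r$. A momentum coupling shifts $J'_j$ by $K$ and $X$ by $-\Phi'_j$. The outputs are thus $X+a_r(t)$ and $K+b_j(u)$, where
$$a_r(t)=J_r-\sum_j\frac{1+t_j}2\Phi'_j,\qquad b_j(u)=J'_j+\sum_r\frac{1+u_r}2\Phi_r.$$
The sign $t_j$ or $u_r$ is $+1$ if that detector acted earlier, and $-1$ otherwise.

By hypothesis, the quadratic polynomial $\operatorname{Var}a_r(t)$ is constant on sign vectors. The monomials $1$, $t_j$ and $t_jt_{j'}$ with $j<j'$ are linearly independent on sign vectors, so the linear and mixed coefficients vanish. Hence, for all *real* $t$,
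$$\operatorname{Var}a_r(t)=\operatorname{Var}a_r(0)+\frac14\sum_jt_j^2\operatorname{Var}\Phi'_j.$$
With $e_j$ the coordinate vectors, the average of $\operatorname{Var}a_r(\sqrt{n_K}\,e_j)$ over $r,j$ is therefore $\epsilon_X^2$. Likewise, the average of $\operatorname{Var}b_j(\sqrt{n_X}\,e_r)$ is $\epsilon_K^2$.

Since $[b_j(u),a_r(t)]=i\,[1+(u_r+t_j)/2]$, Robertson's inequality gives
$$\Big[\operatorname{Var}a_r(\sqrt{n_K}\,e_j)\ \operatorname{Var}b_j(\sqrt{n_X}\,e_r)\Big]^{1/2}\ge\frac12+\frac{\sqrt{n_X}+\sqrt{n_K}}4.$$
Averaging over $r,j$ and applying the Cauchy–Schwarz inequality yields the lower bound in Eq. (15).

For a mixture of product states, write $v$ for the variance in one component and an overline for the average over components. Variance is concave in the state and additive over independent probes, as in standard separability criteria [15]. Taking all signs equal to $+1$ gives
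$$\epsilon_X^2\ge\overline{\frac1{n_X}\sum_rv(J_r)+\sum_jv(\Phi'_j)},\qquad 
\epsilon_K^2\ge\overline{\sum_rv(\Phi_r)+\frac1{n_K}\sum_jv(J'_j)}.$$
The Cauchy–Schwarz inequality and $v(J)v(\Phi)\ge1/4$ yield the lower bound in Eq. (16). Section S1 gives states that attain both bounds. ∎

For one detector of each kind, both minima equal $1$. This is twice the joint-measurement limit approached in Eq. (10). With three or more detectors entanglement is strictly better, and the ratio of the two minima tends to two.

*Conclusions.*—In infinite dimension, once the detectors may be correlated, the requirement that they not disturb each other adds only an arbitrarily small error to the limits of joint measurability. Classical correlations suffice for this. Entanglement lowers the required probe dimension, and for three or more linear probes it lowers the noise.

These results are consistent with Refs. [3,4]. The state of the system does change, and an ideal momentum detector without the key would register the change. The observables $X_s,K_s$ are highly nonlinear, and we do not propose a practical implementation.

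Result 2 fixes the worst-case rate, and particular targets may converge faster. We leave open the optimal rate for a single position–momentum pair, and whether the rate $1/L^2$ is possible when the order of the detectors is arbitrary.

## Supplemental Material

### S1. Preparations of the linear probes that attain the bounds

*Entangled probes.* Take independent canonical pairs $(J_r^0,\Phi_r)$, $(J_j'^0,\Phi'_j)$ and $(q,p)$, with $[p,q]=i$. Put them in centered minimum-uncertainty Gaussian states with
$$v(J_r^0)=\frac{\sqrt{n_X}}4,\qquad v(J_j'^0)=\frac{\sqrt{n_K}}4,\qquad v(q)=v(p)=\frac12.$$
Then $v(\Phi_r)=1/\sqrt{n_X}$ and $v(\Phi'_j)=1/\sqrt{n_K}$. Define
$$J_r=J_r^0+q+\frac12\sum_j\Phi'_j,\qquad J'_j=J_j'^0+p-\frac12\sum_r\Phi_r.$$

The operators $J_r,\Phi_r,J'_j,\Phi'_j$ obey the commutation relations of the probes. The only nontrivial check is $[J'_j,J_r]=-i/2+i-i/2=0$. Their Gaussian characteristic function therefore defines a probe state.

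In this state, $a_r(t)=J_r^0+q-\frac12\sum_jt_j\Phi'_j$. For every sign vector $t$, this is a centered Gaussian with variance $\frac12+(\sqrt{n_X}+\sqrt{n_K})/4$. The same holds for $b_j(u)$, so Eq. (15) is attained.

*Separable probes.* Start from a product of centered minimum-uncertainty Gaussians with $v(J_r)=\sqrt{n_X}/2$ and $v(J'_j)=\sqrt{n_K}/2$. Draw independent classical variables $\xi_r$ and $\xi'_j$ with the same distributions as $\Phi_r$ and $\Phi'_j$. Apply the local displacements
$$\Phi_r\to\Phi_r+\xi_r,\quad \Phi'_j\to\Phi'_j+\xi'_j,\quad J_r\to J_r+\sum_j\xi'_j,\quad J'_j\to J'_j-\sum_r\xi_r.$$

Momentum detector $j$ contributes $\xi'_j$ to $a_r$ if it has not acted, and minus the undisplaced $\Phi'_j$ if it has. Both are centered Gaussians of variance $1/(2\sqrt{n_K})$, independent of the other terms. So $a_r$ is a centered Gaussian of variance $(\sqrt{n_X}+\sqrt{n_K})/2$ in every schedule. The same holds for $b_j$, so Eq. (16) is attained.

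### S2. Probes of dimension $L$

*Bounds on $\Lambda$.* These bounds are standard, and we include their proofs. Restrict the second probe to the support of $\rho_2$, which has dimension $d\le L$.

Let $\rho_{12}=\int\alpha_s\otimes\beta_s\,dp(s)$ be separable, with each $\beta_s$ pure. Put $c_s=\operatorname{Tr}(\beta_s\rho_2^{-1})$. Then $\beta_s\le c_s\rho_2$ and $\int c_s\,dp=d$. Hence $\rho_{12}\le d\,\sigma\otimes\rho_2$ with $\sigma=d^{-1}\int c_s\alpha_s\,dp$, so $\Lambda\le L$.

For a general state, put $W=\rho_2^{-1/2}\rho_{12}\rho_2^{-1/2}$, which has trace $d$. Averaging its conjugates by the $d^2$ Weyl unitaries of the second probe gives $\operatorname{Tr}_2W\otimes1/d$. One term of this average is $W/d^2$, so $W\le d\operatorname{Tr}_2W\otimes1$. Hence $\rho_{12}\le d^2\sigma\otimes\rho_2$ with $\sigma=\operatorname{Tr}_2W/d$, so $\Lambda\le L^2$.

*Entangled detectors.* Let $G$ be as in Result 1 with $N=2$, and use the dilation (5). The two probes are maximally entangled $L$-level systems. Identify $\mathcal H=\mathbb C^L\otimes\mathcal K_2$, and call $\mathbb C^L$ the register. The first detector will mark the system with its half of the entangled pair. As in quantum illumination [16], an unmarked system is rarely mistaken for a marked one.

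Define a channel $\mathcal R$ from the system and an $L$-level ancilla to $\mathcal K_1\otimes\mathcal K_2$. It first measures the projector $Q$ onto the maximally entangled state of register and ancilla.

- On "yes", it discards the register and the ancilla, keeps $\mathcal K_2$, and adjoins $\mathcal K_1$ in a fixed state.
- On "no", it discards the ancilla and applies $V$ to the system.

The second detector runs $\mathcal R$ with its probe as the ancilla, measures $\Pi_2$, and releases the system in a fixed state.

The first detector runs $\mathcal R$ with a *private* maximally mixed ancilla and measures $\Pi_1$. It then releases the system with the remaining factor $\mathcal K_2$ untouched and with its own probe placed in the register.

Let $G'$ be the POVM obtained by measuring $\Pi$ after $\mathcal R$, with a maximally mixed ancilla. Alone, the second detector measures the second marginal of $G'$, because its probe is maximally mixed. After the first detector, it finds "yes" with certainty and measures the factor $\mathcal K_2$ that the first left behind. The joint POVM is then $G'$, so the disturbance is exactly zero.

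Write $\langle\cdot\rangle=L^{-1}\operatorname{Tr}_{\rm anc}(\cdot)$, so that $\langle1-Q\rangle=c$ with $c=1-L^{-2}$. Keeping only the "no" branch gives
$$G'\ge\langle(1-Q)G(1-Q)\rangle=c^2G+\langle(1-Q-c)\,G\,(1-Q-c)\rangle\ge(1-L^{-2})^2G. \tag{17}$$

*Two Arthurs–Kelly measurements.* For $\nu>0$, take the target
$$G(dz\,dz')=G_{\rm AK}(dz)\,e^{-|z'-z|^2/\nu}\,d^2z'/(\pi\nu).$$
It vanishes on Lebesgue null sets, and its first marginal is $G_{\rm AK}$. In its second marginal, each coherent state is replaced by a displaced thermal state with thermal occupation $\nu$. That marginal is therefore at least $G_{\rm AK}/(1+\nu)$.

By Eq. (3), the constructions (4) and (17) give, respectively,
$$\delta\le1-\frac{(1-2/L)^2}{1+\nu},\qquad \delta\le1-\frac{(1-L^{-2})^2}{1+\nu}.$$
For small $\nu$ these are less than $4/L$ and $2/L^2$. This completes the proof of Eq. (12).

### S3. Uncorrelated detectors of position and momentum

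We prove Eq. (9) by a quantitative form of the fixed-point argument of Ref. [7]. Put $Z=e^{i\sqrt2X}$, $W=e^{i\sqrt2K}$ and $\beta=e^{-1/2}$. For a POVM $A$ on $\mathbb R$, write $\hat A=\int e^{i\sqrt2x}A(dx)$. For the two Arthurs–Kelly marginals, these operators are $\beta Z$ and $\beta W$.

Represent the first detector by an isometry $S:\mathcal H\to\mathcal H\otimes\mathcal H_E$ followed by a readout of $\mathcal H_E$ [17]. Then $\hat A=S^\dagger(1\otimes w)S$ with $\|w\|\le1$. Since the probes are uncorrelated, $\hat B_{|A}=\mathcal C(\hat B)$, where $\mathcal C(O)=S^\dagger(O\otimes1)S$.

By Eq. (2), both $\hat B$ and $\mathcal C(\hat B)$ are within $2\delta$ of $\beta W$. Since $\mathcal C$ is a contraction, $\|\mathcal C(W)-W\|\le4\delta/\beta$. The operator $R=(W\otimes1)S-SW$ therefore satisfies
$$\|R\|^2=\|2-W^\dagger\mathcal C(W)-\mathcal C(W)^\dagger W\|\le8\delta/\beta.$$

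Because $W\otimes1$ commutes with $1\otimes w$, we have $\|W^\dagger\hat AW-\hat A\|\le2\|R\|$. But $\|\hat A-\beta Z\|\le2\delta$ and $\|W^\dagger ZW-Z\|=2\sin1$. Thus
$$2\beta\sin1\le4\delta+2\sqrt{8\delta/\beta}.$$
The left side exceeds $1.02$, while the right side is below $1.01$ for $\delta\le1/60$. This proves Eq. (9).

### S4. Explicit commuting observables and their variances

For $G=G_{\rm AK}$, take $\mathcal K=\mathcal H\otimes\mathcal H_b$ with a second oscillator $b$, and $V\psi=\psi\otimes|0\rangle$. Let $\Pi$ be the joint spectral measure of $X+X_b$ and $K-K_b$. A balanced beam splitter turns these into multiples of quadratures of different modes, so $\Pi$ has the required product form.

Let $P_l$ project onto the number states $|l+rm\rangle$, $r=0,1,\dots$. List the two-mode number states orthogonal to $V(1-P_l)\mathcal H$ in order of nondecreasing total number, starting from entry $0$. Let $T_l$ send $|l+rm\rangle$ to entry $r$. The commuting observables are
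$$X_s=U_s^\dagger(X+X_b)U_s,\qquad K_s=U_s^\dagger(K-K_b)U_s.$$

The list contains $|0,n\rangle$ for every $n\ge1$, so entry $r$ has total number at most $r+1$. Hence $U_s^\dagger(\hat n+\hat n_b)U_s\le\hat n+1$. Since $(X+X_b)^2\le4(\hat n+\hat n_b+1)$, we obtain $X_s^2\le4(\hat n+2)$ as quadratic forms.

The cross terms in Eq. (8) cancel between the two signs of the key, leaving
$$G'-G=\frac{G_1+G_2-2G}{m},\qquad G_1=\sum_lP_lGP_l,\qquad G_2=\sum_lP_lT_l^\dagger\Pi T_lP_l.$$
Both $G_1$ and $G_2$ are POVMs. Each $P_l$ commutes with $\hat n$, so the second moment of $x$ is at most $M=4(\bar n+2)$ under each of $G$, $G'$, $G_1$ and $G_2$.

It follows that the second moments under $G'$ and $G$ differ by at most $2M/m$. The means differ by at most $4\sqrt M/m$, and their squares by at most $8M/m$. The variances therefore differ by at most $10M/m=80(\bar n+2)/L$.

Under $G$ the variance is $\sigma_X^2+1/2$. The same argument applies to $k$, which proves Eq. (10).
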